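\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\cA{{\mathcal A}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\RR{{\mathbb R}}
\def\pa{\partial}

\begin{document}
\begin{center}
{\large\bf The Killing tensors of type O pure radiation metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent {\bf Abstract}

\noindent
Steele [12] showed that a conformally flat pure radiation metric other than a
plane wave has at most two independent homothetic vectors, and Kruglikov and
Steneker [9] excluded hidden symmetries of low rank in a subfamily. This paper
finds the Killing tensors of every rank, for the whole family and in every
dimension $n\ge4$. All are polynomials in the metric and the Killing vectors.
More generally, every first integral of the geodesic flow that is polynomial in
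the momenta, even one depending on the affine parameter, is built from the
metric and the homothetic vectors.

\medskip
\noindent PACS number 0420J

\section{Recap}

In [12] Steele used a GHP form of the homothetic equations to prove that a
four-dimensional type O pure radiation metric with $\tau\ne0$ has a homothetic
group of dimension at most 2. Barnes [1] had reached the same conclusion by
direct integration. These results describe the conservation laws that come from
vector fields. Here I find those that come from symmetric tensors of any rank.

The furthest result I know in this direction is that of Kruglikov and Steneker
[9]. They treated the Koutras--McIntosh subfamily [7], which contains the Wils
metric [15], by computer-aided prolongation, one rank at a time. They showed
that its generic member has no Killing tensors up to rank 6 except the powers of
the metric. A generic metric has no others in any rank [8], but that says nothing
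about a given family, and the conformally flat plane waves do have irreducible
Killing tensors [6]. Criteria for a conformal Killing tensor to yield a Killing
tensor are given in [5,11]; I will not need them. Theorems 1 and 2 below
place no restriction on the rank, the dimension or the free functions.

The metrics in question, in the signature opposite to that of [12], are
\begin{equation}\label{eq:metric}
ds^2=(dx-w\,du)^2+|dy-b\,du|^2+2x\,du\,(dw-F\,du),\qquad F=x^2+|y|^2+ax+c.
\end{equation}
Here $y\in\RR^m$ with $m=n-3\ge1$, and $a(u)$, $c(u)\in\RR$ and $b(u)\in\RR^m$
are arbitrary smooth functions on an interval $I$. Everything is local: we work
on the product of $I$ with an open box in $(w,x,y)$ that does not meet $x=0$.

This is the local form of every conformally flat pure radiation metric with
$\tau\ne0$ and zero cosmological constant. For $n=4$, Edgar and Ludwig [4]
obtained the line element (\ref{eq:metric}) with $b=0$ and
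$$F=f(u)(x^2+|y|^2)+(\text{terms of degree at most one in $x$ and $y$}),
\qquad f\ne0 .$$
For $n>4$ the Bianchi identities again put the metric in Kundt's class, so its
scalar invariants vanish [3] and it has the form (86)--(88) of [2]. Putting
$v=xw$ there and applying a $u$-dependent Euclidean motion to $y$ gives the same
line element with $b=0$ and some $F(u,x,y)$. Its curvature is $R_{uiuj}=\pm
xF_{,ij}$, with $i,j$ running over $x$ and $y$, so conformal flatness leads to the
same $F$ (cf.~(95) of [2]). Now the substitution $du=\chi\,d\tilde u$,
$w=(\tilde w+x\chi'/\chi)/\chi$, with $\chi=\chi(\tilde u)$, multiplies $F$ by
$\chi^2$ and adds a term linear in $x$, while $(x,w)\mapsto(-x,-w)$ changes the
sign of $f$. So we may take $f=1$, and completing the square in $y$ produces $b$.

I identify a symmetric tensor of {\bf rank} $d$ with a homogeneous polynomial of
degree $d$ in the momenta $p_u,p_w,p_x$ and $p=(p_1,\dots,p_m)$, the last being
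conjugate to $y$. A dot is the derivative along geodesics with respect to the
affine parameter $t$, so $\dot K=\{K,H\}$ with $H=\frac12g^{ab}p_ap_b$. A
{\bf Killing tensor} satisfies $\dot K=0$. A {\bf homothetic vector} satisfies
$\dot X=4\kappa H$ for a constant $\kappa$ (the $\psi$ of [12] is $2\kappa$), and
it gives the first integral $X-4\kappa Ht$.

\section{General equations}

The Hamiltonian of (\ref{eq:metric}) is
\begin{equation}\label{eq:H}
H=\frac12\left(p_x^2+|p|^2\right)+\frac{p_w}{x}\left(p_u+wp_x+b\cdot p+Fp_w\right),
\end{equation}
and I write $\varphi=x/p_w=dt/du$. Let $J_{ij}=y_ip_j-y_jp_i$. The polynomials in
the $J_{ij}$ are exactly the polynomials in $(y,p)$ invariant under $SL(2)$ acting
on the pair $y,p$ [14], that is, those annihilated by $y\cdot\pa_p$ and
$p\cdot\pa_y$.

Let $\cA$ be the ring of polynomials in $H$, $p_u$ and the $J_{ij}$ with
coefficients in $C^\infty(I)$, and let
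$$\cM=\cA+\cA\,xp_w+\cA\,p_w+\sum_i\cA\,p_i .$$
The functions $u,H,p_u,y,p,x,p_w$ are independent, and we treat them as the
variables of an element of $\cM$. For $Q\in\cA$, Hamilton's equations give
\begin{equation}\label{eq:Qdot}
\varphi\dot Q=\pa_uQ+b\cdot\pa_yQ-\left(a'xp_w+b'\cdot p+c'p_w\right)\pa_{p_u}Q,
\end{equation}
which lies in $\cM$. For $D=2xp_x+2y\cdot p+3wp_w$ they give
\begin{equation}\label{eq:Ddot}
\varphi\,(\dot D-4H)=p_u+2a\,xp_w+3b\cdot p+4c\,p_w .
\end{equation}
The main task is to prove a converse to (\ref{eq:Qdot}): if $K$ is polynomial in
the momenta and $\varphi\dot K\in\cM$, then $K\in\cA$.

We first find how such a $K$ can depend on the coordinates. Let
$$\cR=C^\infty(I)\left[x,x^{-1},\log|x|,w,y\right].$$
This ring is closed under differentiation, and under integration with respect to
$w$, $x$ or $y_i$. Replace $p_u$ and $p_w$ by
$z=(p_u+wp_x+b\cdot p)/x$ and $\rho=xp_w$. Modulo $\rho$, Hamilton's equations
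read
$$\dot u=0,\quad \dot w=z,\quad \dot x=p_x,\quad \dot y=p,\quad
\dot z=\dot p_x=0,\quad \dot p=0,$$
while $\dot\rho=w\rho^2/x^3$. Write $K=\sum\rho^jK_j$, with $K_j$ polynomial in
$z,p_x,p$. The coefficient of $\rho^j$ in $\dot K$ is then $TK_j$, where
$$T=z\pa_w+p_x\pa_x+p\cdot\pa_y,$$
plus a combination of $K_0,\dots,K_{j-1}$ and their first derivatives with
coefficients in $\cR[z,p_x,p]$.

Now $T$ is the Killing operator of flat space, which is of finite type [13]: if
$L$ has rank $d$, the derivatives of order $d+1$ of its components are constant
linear combinations of the derivatives of order $d$ of the components of $TL$.
So if $TL$ has coefficients in $\cR$, repeated integration shows that $L$ has too.
Induction on $j$ gives

\begin{lemma}\label{lem:ring}
If $K$ is polynomial in the momenta with smooth coefficients, and $\dot K$ has
coefficients in $\cR$, then $K$ has coefficients in $\cR$.
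\end{lemma}

\section{Integrability conditions}

In this section $a=b=c=0$, and $\cA_0$ and $\cM_0$ denote the elements of $\cA$
and $\cM$ with constant coefficients. We solve
\begin{equation}\label{eq:model}
\varphi\dot R=S,\qquad S\in\cM_0,
\end{equation}
for $R$ independent of $u$, so that $p_u$ is just a parameter.

We begin with $m=1$ and $p_u=0$, and allow $R$ to have coefficients in
$\RR[x^{\pm1},y^{\pm1},\log|x|,w]$. If $R$ has rank $d$ then
\begin{equation}\label{eq:S}
S=\sigma_0H^{d/2}\qquad\text{or}\qquad
S=H^{(d-1)/2}\left(\sigma_1xp_w+\sigma_2p_w+\sigma_3p\right)
\end{equation}
according to the parity of $d$, with the $\sigma_i$ constant. The claim is that
$R$ is a constant multiple of $H^{d/2}$ for even $d$, and zero for odd $d$.

\subsection{Ranks 0 and 1}

Use $v=w/x$ in place of $w$, with momenta $p_v=xp_w$ and $\bar p_x=p_x+vp_w$. Then
$$2H=\bar p_x^2+p^2+Gp_v^2,\qquad G=\frac2x-\frac{v^2}{x^2}+\frac{2y^2}{x^3},
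\qquad \varphi=\frac{x^2}{p_v}.$$
For $d=0$, equation (\ref{eq:model}) says $R_x=R_y=0$ and $GR_v=\sigma_0/x^2$.
Since $G$ depends on $y$, $R$ is constant.

For $d=1$ put $R=A\bar p_x+Bp+Cp_v$. The equations are $A_x=B_y=A_y+B_x=0$ and
\begin{gather}
C_x=-GA_v,\qquad C_y=-GB_v+\sigma_3/x^2,\label{eq:onea}\\
GC_v-\tfrac12\left(AG_x+BG_y+CG_v\right)=\sigma_1/x^2+\sigma_2/x^3.\label{eq:oneb}
\end{gather}
Thus $A=A_0-\theta y$ and $B=B_0+\theta x$, where $A_0$, $B_0$ and $\theta$ depend
only on $v$. The compatibility condition for (\ref{eq:onea}) is
$(GA_v)_y-(GB_v)_x=2\sigma_3/x^3$. Its coefficients of $y^2/x^4$, $1/x$ and
$y/x^3$ show in turn that $B_0$, $\theta$ and $A_0$ are constant. So $\sigma_3=0$
and $C=C(v)$. The coefficients of $y^3/x^4$, $y^2/x^4$, $y/x^3$ and $1/x$ in
(\ref{eq:oneb}) now give $\theta=A_0=B_0=C_v=0$. This leaves
$vC=\sigma_1+\sigma_2/x$ with $C$ constant, so $C=0$ and $R=0$.

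\subsection{Null geodesics}

For higher rank we need canonical coordinates adapted to the null geodesics.
Complexify the six-dimensional phase space $(w,x,y,p_w,p_x,p)$. Given numbers
$q_1,q_2,\pi_1,\pi_2,h$, define two cubics in $s$ by
\begin{equation}\label{eq:cubics}
\alpha=s^3+q_1s+q_2,\qquad
6\beta=\pi_1(3s^2-q_1)-\pi_2(s^3-q_1s+q_2)-hs .
\end{equation}
In the rest of this section a prime is $\pa_s$. For any two cubics the expression
$$\omega(\beta,\alpha)=\beta\alpha'''-\beta'\alpha''+\beta''\alpha'-\beta'''\alpha$$
is independent of $s$, and evaluating at $s=0$ gives
\begin{equation}\label{eq:omega}
\omega(\beta,\alpha)=0,\qquad \omega(\beta,\alpha')=h,\qquad
\omega(\beta,s)=\pi_1,\qquad \omega(\beta,1)=\pi_2 .
\end{equation}
With $\zeta=x+iy$ and $\tilde\zeta=x-iy$, put
\begin{equation}\label{eq:map}
\begin{gathered}
\alpha''=\zeta\alpha,\qquad \beta''=\tilde\zeta\beta,\qquad
\alpha'''=w\alpha-\tilde\zeta\alpha',\\
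p_w=\alpha\beta,\qquad p_x=-(\alpha'\beta+\alpha\beta'),\qquad
p=i(\alpha'\beta-\alpha\beta').
\end{gathered}
\end{equation}
The first of equations (\ref{eq:omega}) becomes $\beta'''=w\beta-\zeta\beta'$.

Equations (\ref{eq:map}) define a map from $(s,h,q_1,\pi_1,q_2,\pi_2)$ to phase
space, regular where $\alpha\beta\ne0$. It is birational: a generic point of phase
space determines $\alpha'/\alpha$ and $\beta'/\beta$, and hence all the ratios of
derivatives, after which $\alpha'''=6$ and $\alpha\beta=p_w$ fix the scales.

It is also canonical. Consider the one-form
$\beta\,d\alpha'''-\beta'd\alpha''+\beta''d\alpha'-\beta'''d\alpha$, where $d$
acts on all six variables. By (\ref{eq:omega}) it equals
$h\,ds+\pi_1dq_1+\pi_2dq_2$. By (\ref{eq:map}) it equals
$$\alpha\beta\,dw-\alpha'\beta\,d\tilde\zeta-\alpha\beta'\,d\zeta
=p_w\,dw+p_x\,dx+p\,dy .$$
Finally, since $p_x^2+p^2=4\alpha\beta\alpha'\beta'$,
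$$h=\alpha''\beta''-\alpha'\beta'''-\alpha'''\beta'
=\zeta\tilde\zeta\alpha\beta-w(\alpha\beta)'+2x\alpha'\beta'=\varphi H .$$
Thus $H=h/\varphi$, the null cone is $h=0$, and $\{\,\cdot\,,h\}=\pa_s$. Moreover
\begin{equation}\label{eq:phi}
x=\frac{\alpha''\beta+\alpha\beta''}{2\alpha\beta},\qquad
\varphi=\frac{\alpha''\beta+\alpha\beta''}{2\alpha^2\beta^2},
\end{equation}
and $xp_w$, $p_w$ and $p$ are polynomials in $s$.

Now put $h=0$. At a root $r$ of $\alpha$ we have
$6\beta(r)=(3r^2-q_1)\pi_1+2q_1r\pi_2$, so $\alpha$ and $\beta$ are generically
coprime. Generically each has simple roots, at which its second derivative is
non-zero, since this is an open condition that holds when $q_1=\pi_1=0$ and
$q_2\pi_2\ne0$. The numerator in (\ref{eq:phi}) is then a quartic prime to
$\alpha\beta$. The residue of $\varphi\,ds$ at $r$ is
$$\frac{\beta\alpha'''-\beta'\alpha''+\beta''\alpha'}{2\alpha'^2\beta^2}
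-\frac{\alpha''^2}{2\alpha'^3\beta},$$
and the first term vanishes by (\ref{eq:omega}). So the residues at the three
roots $r_i$ are $-108/f_i$, where
\begin{equation}\label{eq:f}
f_i=r_i^{-2}(3r_i^2+q_1)^3\left[(3r_i^2-q_1)\pi_1+2q_1r_i\pi_2\right].
\end{equation}

We need to know that
\begin{equation}\label{eq:indep}
f_1,\quad f_2,\quad f_3,\quad \{f_1,f_2\}\qquad\text{are functionally independent.}
\end{equation}
Each $f_i$ is linear in $(\pi_1,\pi_2)$, so it is a vector field $V_i$ on the
$q$-plane. The determinant of $V_1$ and $V_2$ is a non-zero multiple of
$q_1(r_1-r_2)(3r_1r_2+q_1)$, so we may write
$$V_3=\mu_1V_1+\mu_2V_2,\qquad [V_1,V_2]=\nu_1V_1+\nu_2V_2 .$$
As $q_2\to0$ with $q_1\ne0$, exactly one root tends to zero, and by analytic
continuation it may be any of the three. Its vector field has a double pole along
$q_2=0$. The other two fields are regular there and transverse to that line.
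Hence the $V_i$ satisfy no linear relation with constant coefficients, and
$[V_1,V_2]$ has a triple pole. So the $\mu_i$ are not both constant and the $\nu_i$
are not both zero.

Give $r_i,q_1,q_2$ the degrees $1,2,3$. Each $V_i$ has degree 4, so the $\mu_i$ have
degree 0 and the $\nu_i$ degree 4. Take $(q_1,q_2,f_1,f_2)$ as coordinates. For
generic fixed $f_1$ and $f_2$, the function $f_3=\mu_1f_1+\mu_2f_2$ is non-constant
of degree 0, and $\{f_1,f_2\}=-(\nu_1f_1+\nu_2f_2)$ is non-zero of degree 4. Two such
functions are independent, which proves (\ref{eq:indep}).

\subsection{Residues}

Let $d\ge2$, and assume the claim for lower rank. We also use induction on the
degree of $R$ in $\ell=\log|x|$. The operator $\pa/\pa\ell$ commutes with the dot
and annihilates $S$, so $\pa R/\pa\ell$ solves (\ref{eq:model}) with zero right hand
side and has lower degree in $\ell$. Therefore
$$R=\hat R+\gamma H^{d/2}\ell,$$
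where $\hat R$ is rational and $\gamma$ is a constant, zero if $d$ is odd.

For any function $L$ we have $\varphi\dot L=L'-H\{L,\varphi\}$. In particular
$\varphi\dot\ell=x'/x$. By (\ref{eq:S}), $S$ is divisible by $H$, and so
(\ref{eq:model}) becomes
\begin{equation}\label{eq:Rhat}
\hat R'=\frac h\varphi\left(\{\hat R,\varphi\}+S_1\right),\qquad
S_1=\frac SH-\gamma H^{d/2-1}\frac{x'}x .
\end{equation}
On $h=0$, $S_1$ is a polynomial in $s$ minus $\gamma_0x'/x$, where $\gamma_0=\gamma$
if $d=2$ and $\gamma_0=0$ otherwise.

None of $x$, $y$, $\alpha\beta$ vanishes identically on $h=0$, so $\hat R$ is regular
at a generic point of that hypersurface. By (\ref{eq:Rhat}) its restriction $R_0$
to $h=0$ is independent of $s$. Write $\hat R=R_0(q,\pi)+hR_1$. The terms of first
order in $h$ in (\ref{eq:Rhat}) give
\begin{equation}\label{eq:exact}
(\varphi R_1)'=\{R_0,\varphi\}+S_1\qquad\text{on } h=0,
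\end{equation}
where the bracket involves only the variables $(q,\pi)$.

Fix generic $(q,\pi)$. The left hand side of (\ref{eq:exact}) is the derivative of
a rational function of $s$, so all residues of the right hand side vanish. At a
zero of $x$ only the term $\gamma_0x'/x$ has a pole, so $\gamma_0=0$. Taking
residues commutes with differentiating in $(q,\pi)$, and so the residue at $r_i$
gives the integrability condition
$$\{R_0,f_i\}=0,\qquad i=1,2,3 .$$
Then $R_0$ also commutes with $\{f_1,f_2\}$. By (\ref{eq:indep}) it commutes with
four independent functions on a four-dimensional symplectic space, so it is
constant. But it is homogeneous of degree $d>0$ in $\pi$, so $R_0=0$.

The polynomial $xH$ is irreducible, being linear in $w$ with coprime coefficients.
Hence $H$ divides $\hat R$, and therefore $R$. The quotient $R/H$ solves
(\ref{eq:model}) with rank $d-2$, and the claim follows. Note that it forces $S=0$.

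Now restore $p_u$. By the claim, we can subtract a polynomial in $H$ from $R$ so
that $R$ and $S$ both vanish at $p_u=0$. The products of powers of $H$ with $1$,
$xp_w$, $p_w$ and $p$ remain linearly independent at $p_u=0$, so $S/p_u\in\cM_0$. Thus
$R/p_u$ is a solution of lower rank, and induction gives

\begin{lemma}\label{lem:four}
For $m=1$, every solution of (\ref{eq:model}) with coefficients in
$\RR[x^{\pm1},y^{\pm1},\log|x|,w]$ is a polynomial in $H$ and $p_u$.
\end{lemma}

\subsection{Higher dimensions}

Let $m\ge2$, and let $R\ne0$ be a solution of (\ref{eq:model}) of rank $d$ with
coefficients in $\RR[x^{\pm1},\log|x|,w,y]$. Introduce polar coordinates
$$y=Ye,\qquad p=Pe+\eta/Y,\qquad |e|=1,\qquad \eta\cdot e=0 .$$
Then $J=e\wedge\eta$ and $H=\bar H+|\eta|^2/2Y^2$, where $\bar H$ is the Hamiltonian
for $m=1$ with $(Y,P)$ in place of $(y,p)$. Expand in powers of $\eta$, and let
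$R_k$, of degree $k\le d$, be the lowest non-zero part of $R$. Taking the bracket
with $|\eta|^2/2Y^2$ raises the degree in $\eta$. So $S$ has no terms of degree less
than $k$, and $S_k=\varphi\{R_k,\bar H\}$ with $e$ and $\eta$ held fixed.

We check that $S_k$ has the form required by Lemma \ref{lem:four}. Write
$$S=\sum_{i,j} H^ip_u^j\left(\sigma_0+\sigma_1xp_w+\sigma_2p_w+\sigma\cdot p\right),$$
where the scalars $\sigma_0,\sigma_1,\sigma_2$ and the vector $\sigma$ depend on $i,j$
and are polynomials in $J$. Let $S^{(l)}$ be the part in which they have degree $l$.
Its lowest possible terms in $\eta$, of degree $l$, are
\begin{equation}\label{eq:low}
\sum_{i,j}\bar H^ip_u^j\left(\sigma_0+\sigma_1xp_w+\sigma_2p_w+(\sigma\cdot e)P\right).
\end{equation}
If (\ref{eq:low}) vanishes identically then so do $\sigma_0,\sigma_1,\sigma_2$ and
$\sigma\cdot e$. For given $J$, $e$ can be any unit vector in the plane of $J$, so
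$\sigma\cdot p$ vanishes too and $S^{(l)}=0$. Hence the lowest non-zero part of $S$
has the form (\ref{eq:low}), and $S_k$ is either that part or zero.

Lemma \ref{lem:four} now gives $R_k=\sum c_{ij}(e,\eta)\bar H^ip_u^j$. Consider the
part $R^\circ$ of $R$ that has degree $k$ in $y$ and degree $k$ in $p$. A term
$Y^iP^j\eta^l$ has degree $i+l$ in $y$ and $j+l$ in $p$, and in $R$ we have $j\ge0$
and $l\ge k$. So $R^\circ$ is just $R_k$ evaluated at $Y=P=0$. It is therefore a
polynomial in $(y,p)$, of equal degrees in the two, that is annihilated by
$y\cdot\pa_p=Y\pa_P$. Such a polynomial is $SL(2)$-invariant. The products
$\bar H^ip_u^j$ remain linearly independent at $Y=P=0$, so each $c_{ij}$ is a
polynomial in $J$.

Subtracting $\sum c_{ij}H^ip_u^j$ from $R$ preserves (\ref{eq:model}) and raises
$k$. As $k\le d$, we reach zero after finitely many steps. Hence

\begin{lemma}\label{lem:model}
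For every $m\ge1$, every solution of (\ref{eq:model}) with coefficients in
$\RR[x^{\pm1},\log|x|,w,y]$ lies in $\cA_0$.
\end{lemma}

\section{Type O pure radiation metrics}

We return to arbitrary $a,b,c$, and write $H_0$ for the Hamiltonian of the previous
section. Assign weights as in Table 1.

\begin{table}[h]
$$\begin{array}{|c|c|c|c|c|c|c|}\hline
 & x,\ y & w & p_x,\ p & p_w & p_u & \log|x|,\ \text{functions of }u\\ \hline
\text{weight} & 2 & 3 & -2 & -3 & 1 & 0\\ \hline
\end{array}$$
\caption{weights of the variables}
\end{table}

Then $H_0$ has weight $-4$, $\varphi$ has weight 5, $J$ has weight 0, and the terms
of $H-H_0$ have weights $-6$, $-7$ and $-8$. The part of the Poisson bracket
involving $(u,p_u)$ lowers weight by one, and the rest preserves it. So if $R$ has
highest weight $k$, with leading part $R_k$, then $\dot R$ has weight at most $k-4$.
Its part of that weight is $\{R_k,H_0\}$, calculated with $u$ and $p_u$ held fixed.

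The leading part of any $S\in\cM$ lies in $\cM_0$ for each $u$. Indeed, write
$S=\sum H^iS_i$ with $S_i$ free of $H$. The leading part is a sum of powers of $H_0$
times leading parts of the $S_i$, and these cannot cancel because $H_0$ involves
$p_x$ and the $S_i$ do not.

Now let $R\ne0$ have rank $d$, with $\varphi\dot R=S\in\cM$. By Lemma \ref{lem:ring}
it has coefficients in $\cR$, so it has a highest weight $k$. Then $S$ has weight
at most $k+1$, and its part of that weight is either zero or its leading part.
Thus for each $u$, $R_k$ solves (\ref{eq:model}), and Lemma \ref{lem:model} gives
$$R_k=Q(u,H_0,p_u,J).$$
The coefficients of $Q$ can be taken smooth in $u$, by expanding in a fixed basis of
the elements of $\cA_0$ of rank $d$ and weight $k$. By (\ref{eq:Qdot}),
$R-Q(u,H,p_u,J)$ satisfies the same hypothesis as $R$, and it has lower weight.
Elements of $\cA_0$ of rank $d$ have weights between $-2d$ and $d$, so the process
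ends with zero. Treating each rank separately, we have

\begin{lemma}\label{lem:main}
If $K$ is polynomial in the momenta with smooth coefficients and
$\varphi\dot K\in\cM$, then $K\in\cA$.
\end{lemma}

In particular every Killing tensor is some $Q\in\cA$ for which (\ref{eq:Qdot})
vanishes. In that equation the terms in $xp_w$ and $p_w$ separate from the rest.
Of the others, $\pa_uQ$ has equal degrees in $y$ and $p$, whereas the remaining two
have one more $p$ than $y$. So $Q$ is independent of $u$ and
\begin{equation}\label{eq:Kill}
a'\pa_{p_u}Q=c'\pa_{p_u}Q=0,\qquad b\cdot\pa_yQ=(b'\cdot p)\,\pa_{p_u}Q .
\end{equation}

Let $E\subset\RR^m$ be the span of the values of $b$; it contains those of $b'$.
Let $y_E$ and $p_E$ be the components of $y$ and $p$ in $E$, and write $N^{[j]}$ for
the part of $N\in\cA$ of total degree $j$ in them. We will twice use the following
remark. Suppose $N$ is independent of $u$, and $b\cdot\pa_yN^{[2]}$ is independent
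of $y_E$ for all $u$. Then $N^{[2]}$ vanishes when $p_E=0$. By $SL(2)$-invariance it
vanishes whenever $y_E$ and $p_E$ are parallel. Hence
\begin{equation}\label{eq:skew}
N^{[2]}=p\cdot My,\qquad b\cdot\pa_yN^{[2]}=p\cdot Mb,
\end{equation}
where $M$ is a skew map of $E$, extended by zero on $E^\perp$, whose entries are
polynomials in the other variables.

Write $Q=\sum_{j\le k}Q_jp_u^j$ with $Q_k\ne0$. By (\ref{eq:Kill}), $Q_k$ is
independent of $y_E$, and so by invariance of $p_E$ too. It is thus a polynomial in
$H$ and the generators of rotations of $E^\perp$, which are Killing vectors by
(\ref{eq:Qdot}).

If $k\ge1$ then $a$ and $c$ are constant, and
$b\cdot\pa_yQ_{k-1}^{[2]}=k(b'\cdot p)Q_k$. By (\ref{eq:skew}) this says
$Mb=kQ_kb'$. Evaluate it at values of the other variables for which $Q_k\ne0$. We
obtain a constant skew map $M_0$ of $E$ with $b'=M_0b$. Then
$\xi=p_u+p\cdot M_0y$ is a Killing vector by (\ref{eq:Qdot}), and $Q-Q_k\xi^k$ is a
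Killing tensor of lower degree in $p_u$. By induction on $k$ we have proved

\begin{theorem}
For any $n\ge4$ and any smooth $a,b,c$, every Killing tensor of the metric
(\ref{eq:metric}), of any rank, is a polynomial with constant coefficients in the
metric and the Killing vectors. The Killing vectors are spanned by the rotations of
$E^\perp$, together with $\xi=p_u+p\cdot M_0y$ if $a$ and $c$ are constant and
$b'=M_0b$ for a constant skew map $M_0$ of $E$.
\end{theorem}

For $n=4$ the count is immediate. If $a,b,c$ are all constant there are exactly
$\lfloor d/2\rfloor+1$ independent Killing tensors of rank $d$. In every other case
there are only the multiples of powers of the metric.

We also see that none of these geodesic flows is Liouville integrable by Killing
tensors. For $H$ and $\xi$ commute with all Killing tensors, and the rotations of
$E^\perp$ are functions on the cotangent bundle of a sphere of dimension at most
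$m-1$. So at most $m+1=n-2$ functionally independent Killing tensors can be in
involution.

\subsection{Larger algebra}

It remains to allow dependence on $t$, which is where the homothetic vectors enter.
If $\dot X=4\kappa H$ with $X$ of rank 1, then $X-\kappa D\in\cA$ by (\ref{eq:Ddot})
and Lemma \ref{lem:main}. Substituting in (\ref{eq:Qdot}), we find that the
homothetic vectors are exactly
\begin{equation}\label{eq:X}
X=\kappa D+(\lambda-\kappa u)p_u+p\cdot My,
\end{equation}
where the constants $\kappa$, $\lambda$ and the constant skew matrix $M$ satisfy
\begin{equation}\label{eq:hom}
(\lambda-\kappa u)a'=2\kappa a,\qquad (\lambda-\kappa u)b'=3\kappa b+Mb,\qquad
(\lambda-\kappa u)c'=4\kappa c .
\end{equation}

Let $K$ be polynomial in the momenta, with coefficients smooth in position and $t$,
and let $\pa_tK+\dot K=0$. The part of rank 0 is independent of $t$, and the
$t$-derivative of each other part is determined by the part one rank lower. So $K$
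is a polynomial in $t$, say of degree $k$. If $k=0$, Theorem 1 applies.

Suppose $k\ge1$. The two highest coefficients in $t$ provide a polynomial $L$ in the
momenta such that $Q=\dot L$ is non-zero and $\dot Q=0$. Put
$$N=4HL-QD+up_uQ .$$
By (\ref{eq:Qdot}) and (\ref{eq:Ddot}),
$$\varphi\dot N=-Q\left[(2a+ua')xp_w+(3b+ub')\cdot p+(4c+uc')p_w\right].$$
This lies in $\cM$, so $N\in\cA$ by Lemma \ref{lem:main}. Separating terms as for
(\ref{eq:Kill}), we find that $N$ is independent of $u$ and
\begin{gather*}
a'\pa_{p_u}N=(2a+ua')Q,\qquad c'\pa_{p_u}N=(4c+uc')Q,\\
(b'\cdot p)\,\pa_{p_u}N=b\cdot\pa_yN+Q\,(3b+ub')\cdot p .
\end{gather*}
Take the terms of degree 0 in $(y_E,p_E)$ in the first two equations, and those of
degree 1 in the third. The latter show that (\ref{eq:skew}) applies to $N$. By
Theorem 1, $Q^{[0]}\ne0$, since putting $y_E=p_E=0$ merely replaces $\xi$ by $p_u$.
Evaluate at values of the other variables for which $Q^{[0]}\ne0$, and divide by
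$Q^{[0]}$. The result is (\ref{eq:hom}) with $\kappa=1$ and
$\lambda=\pa_{p_u}N^{[0]}/Q^{[0]}$. So there is a homothetic vector $X$ with
$\kappa=1$.

Let $\Theta=X-4Ht$. Eliminating $t$ gives
\begin{equation}\label{eq:Theta}
H^kK=\sum_jQ_j\Theta^j,
\end{equation}
with the $Q_j$ polynomial in the momenta and independent of $t$. As $K$ and $\Theta$
are conserved, so is each $Q_j$, and thus $Q_j\in\cA$. On the null cone,
(\ref{eq:Theta}) reads $\sum Q_jX^j=0$. With the position, $p_u$ and $p$ fixed, the
null cone is a conic in the $(p_x,p_w)$-plane, generically non-degenerate. Along it
the $Q_j$ are constant and $X$ is not. So every $Q_j$ vanishes at $H=0$, and we may
cancel a factor $H$ in (\ref{eq:Theta}). After $k$ such steps $K$ is a polynomial in
$\Theta$ whose coefficients are Killing tensors. Hence

\begin{theorem}
For any $n\ge4$ and any smooth $a,b,c$, every first integral of the geodesic flow of
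(\ref{eq:metric}) that is polynomial in the momenta, with coefficients smooth in
position and affine parameter, is a polynomial with constant coefficients in $H$ and
the integrals $X-4\kappa Ht$, where $X$ runs over the homothetic vectors
(\ref{eq:X}), (\ref{eq:hom}).
\end{theorem}

The theorem of [1,12] is the case of rank 1 and $n=4$. The solutions of
(\ref{eq:hom}) with $\kappa=\lambda=0$ are the rotations of $E^\perp$. If
$(\kappa,\lambda)=(0,1)$ occurs then $a$, $c$ and $|b|$ are constant, and if $(1,0)$
occurs as well then they vanish. So the homothetic algebra has dimension at most
$$2+\tfrac12(n-3)(n-4),$$
with equality only for $a=b=c=0$. That metric has the Killing vector $\pa_u$, the
rotations of $y$, and the proper homothety
$-u\pa_u+3w\pa_w+2x\pa_x+2y\cdot\pa_y$. For $n=4$ this agrees with [1]; the two
factors of 2 are missing from the last formula of [12].

\section{Acknowledgements}

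The pair of cubics in section 3 is a form of the twistor description of complex null
geodesics [10]. The ideas of passing to the leading part of an integral, and of
obstructing integrals by the branching of complex solutions, are classical; see
Ziglin [16]. No computer algebra was used.

\section{References}

\begin{enumerate}
\item[{[1]}] Barnes A {\it Class.~Quantum Grav.} {\bf 18} (2001) p.~5287
\item[{[2]}] Coley A, Fuster A, Hervik S and Pelavas N {\it Class.~Quantum Grav.}
{\bf 23} (2006) p.~7431 (equation numbers as in arXiv:gr-qc/0611019)
\item[{[3]}] Coley A, Milson R, Pravda V and Pravdov\'a A {\it Class.~Quantum Grav.}
{\bf 21} (2004) p.~5519
\item[{[4]}] Edgar SB and Ludwig G {\it Class.~Quantum Grav.} {\bf 14} (1997) p.~L65
\item[{[5]}] Goodwin SCW, Gover AR and Leistner T 2026 {\it Killing scales for
conformal Killing tensors of rank two and higher} arXiv:2611.29124
\item[{[6]}] Keane AJ and Tupper BOJ {\it Class.~Quantum Grav.} {\bf 27} (2010) 245011
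\item[{[7]}] Koutras A and McIntosh C {\it Class.~Quantum Grav.} {\bf 13} (1996)
p.~L47
\item[{[8]}] Kruglikov B and Matveev VS {\it Nonlinearity} {\bf 29} (2016) p.~1755
\item[{[9]}] Kruglikov B and Steneker W {\it Class.~Quantum Grav.} {\bf 39} (2022),
arXiv:2207.03474
\item[{[10]}] Penrose R and Rindler W 1986 {\it Spinors and Space-Time} vol 2
(Cambridge: Cambridge University Press)
\item[{[11]}] Rani R, Edgar SB and Barnes A {\it Class.~Quantum Grav.} {\bf 20}
(2003) p.~1929
\item[{[12]}] Steele JD 2011 {\it The general homothetic equations} arXiv:1109.4197
\item[{[13]}] Thomas TY {\it Proc.~Nat.~Acad.~Sci.~USA} {\bf 32} (1946) p.~10
\item[{[14]}] Weyl H 1939 {\it The Classical Groups} (Princeton: Princeton University
Press)
\item[{[15]}] Wils P {\it Class.~Quantum Grav.} {\bf 6} (1989) p.~1243
\item[{[16]}] Ziglin SL {\it Funct.~Anal.~Appl.} {\bf 16} (1982) p.~181
\end{enumerate}

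\end{document}
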